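\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\hs}{\,d\mathcal H^{N-1}}

\title[A short proof of the Robin--Talenti comparison]{A short proof of the Talenti comparison for Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two comparison theorems of Alvino, Nitsch and Trombetti for the Poisson equation with Robin boundary conditions, with the original hypotheses and exponents. All their estimates follow from one integral inequality, obtained by completing a square. The proof uses no differential inequality and no Gronwall lemma. As a by-product we show that, in the plane, the comparison of $L^q$ norms holds for all data exactly when $q\le 2$.
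\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>0$, a bounded open set $\Omega\subset\R^N$, $N\ge2$, with Lipschitz boundary, and $f\in L^2(\Omega)$ with $f\ge0$, $f\not\equiv0$. Writing $\nu$ for the exterior unit normal, we call $u$ the solution of
\begin{equation}\label{problem}
\begin{cases}
-\Delta u=f&\text{in }\Omega,\\[1mm]
\dfrac{\partial u}{\partial\nu}+\beta u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
that is, the only element of $H^1(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega\nabla u\cdot\nabla\zeta\,dx+\beta\int_{\partial\Omega}u\zeta\hs=\int_\Omega f\zeta\,dx\qquad\text{for all }\zeta\in H^1(\Omega).
\end{equation}
Replacing $\Omega$ by the centered ball $\Omega^\sharp$ of equal volume, and $f$ by its Schwarz rearrangement $f^\sharp$, gives the symmetrized problem
\begin{equation}\label{problem_sharp}
\begin{cases}
-\Delta v=f^\sharp&\text{in }\Omega^\sharp,\\[1mm]
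\dfrac{\partial v}{\partial\nu}+\beta v=0&\text{on }\partial\Omega^\sharp.
\end{cases}
\end{equation}
Our purpose is to give a simple proof of the following two results of Alvino, Nitsch and Trombetti \cite{ANT}.

\begin{theorem}\label{th_f}
The solutions $u$ of \eqref{problem} and $v$ of \eqref{problem_sharp} satisfy
\begin{align}
\|u\|_{L^{p,1}(\Omega)}&\le\|v\|_{L^{p,1}(\Omega^\sharp)}&&\text{if }\ 0<p\le\frac N{2N-2},\label{L1}\\
\|u\|_{L^{2p,2}(\Omega)}&\le\|v\|_{L^{2p,2}(\Omega^\sharp)}&&\text{if }\ 0<p\le\frac N{3N-4}.\label{L2}
\end{align}
\end{theorem}

\begin{theorem}\label{th_1}
Suppose that $f\equiv1$. If $N=2$, then $u^\sharp\le v$ at every point of $\Omega^\sharp$. If $N\ge3$, then the inequalities in \eqref{L1} and \eqref{L2} both hold for $0<p\le\frac N{N-2}$.
\end{theorem}

Here, for $0<p,q<\infty$, the Lorentz norm is normalized by
\[
\|z\|_{L^{p,q}(\Omega)}^q=p\int_0^\infty t^{q-1}\,\big|\{x\in\Omega:|z(x)|>t\}\big|^{q/p}\,dt,
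\]
so that $p=q$ gives the $L^p$ norm.

Under Dirichlet conditions, Talenti \cite{Ta} proved that $u^\sharp\le v$ for every $f$, by means of a differential inequality for the distribution function of $u$. Under Robin conditions this inequality acquires a boundary term. In \cite{ANT} it is integrated up to a variable level and then integrated by parts. The outcome is a second differential inequality, for an iterated integral, to which Gronwall's lemma is applied. This is done once for each of the four Lorentz estimates, and the planar pointwise estimate has an argument of its own. The same tools are used in later work, for instance in \cite{ACG} and in the quantitative version \cite{ABCMP}.

The case $f\equiv1$ has also been approached in other ways. Bucur and Giacomini \cite{BG} obtained the $L^1$ comparison by free discontinuity methods. Very recently Li, Wang and Yang \cite{LWY} and Tang and Wang \cite{TW} proved that $u^\sharp\le v$ in every dimension, which is stronger than Theorem \ref{th_1}, and deduced the $L^1$ comparison for general $f$. In addition to Talenti's argument, their proofs use a supremal convolution, an Alexandrov--Bakelman--Pucci estimate, the Brunn--Minkowski inequality, and a barrier or a domain approximation to handle Lipschitz boundaries. They do not treat the Lorentz scales of Theorem \ref{th_f}.

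The present proof rests on two observations. First, there is no need to work on individual level sets. One test function in \eqref{weak} and the inequality $2\xi-\xi^2\le1$ give an integral estimate with a free weight (Lemma \ref{lem_key}). Second, a weight containing the factor $\min\{t,v_m\}$, where $v_m=\inf v$, turns this estimate directly into the desired comparison. Thus the distribution function is never differentiated, and the iterated integrals, the Stieltjes integrations by parts and Gronwall's lemma are not needed. The five assertions of the two theorems become special cases of one statement (Lemma \ref{lem_comp}).

Several ideas are taken from \cite{ANT}: treating $\beta u$ on $\partial\Omega$ like $|\nabla u|$ in $\Omega$, using a factor $t$ to reduce the boundary term to $\int_{\partial\Omega}u$, and reducing \eqref{L2} to an estimate for a primitive $F$. Lemma \ref{lem_key} is in fact an integrated counterpart of \cite[Lemmas 3.2 and 3.3]{ANT}, although no result of that paper is used here. Test functions built from the distribution function are a familiar device in symmetrization, and completing a square is also at the heart of the Bossel--Daners method \cite{Bo,Da}.

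Section \ref{sec_prel} fixes the notation and lists the standard facts we need. Both theorems are proved in Section \ref{sec_proof}. The remaining two sections are complements, on Lebesgue norms in the plane and on the optimality of the exponents.

\section{Notation and Preliminaries}\label{sec_prel}

The choices $\zeta=\min\{u,0\}$ and $\zeta=1$ in \eqref{weak} give
\begin{equation}\label{flux}
u\ge0,\qquad \beta\int_{\partial\Omega}u\hs=\int_\Omega f\,dx.
\end{equation}
We write $\omega_N$ for the volume of the unit ball, $V=|\Omega|$, $u_M=\operatorname{ess\,sup}u\in(0,\infty]$, and
\[
\mu(t)=|\{u>t\}|,\qquad\phi(t)=|\{v>t\}|\qquad(t\ge0).
\]

\begin{definition}
The decreasing rearrangement and the Schwarz rearrangement of a measurable function $z\ge0$ on $\Omega$ are
\[
z^*(s)=\inf\{t\ge0:|\{z>t\}|\le s\}\quad(0\le s<V),\qquad z^\sharp(x)=z^*(\omega_N|x|^N).
\]
\end{definition}

One has $u^*(s)>t$ if and only if $\mu(t)>s$. Hence $u$ and $u^*$ are equidistributed, $\mu(u^*(s))\le s$, and by Fubini's theorem
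\begin{equation}\label{fubini}
\int_0^Vu^*(s)W(s)\,ds=\int_0^\infty\Big(\int_0^{\mu(t)}W(s)\,ds\Big)dt\qquad\text{for measurable }W\ge0.
\end{equation}
The same holds for $v$ and $\phi$. For $0\le s\le V$ we set
\[
I(s)=N\omega_N^{1/N}s^{1-1/N},\qquad M(s)=\int_0^sf^*(\sigma)\,d\sigma,\qquad K(s)=\frac{M(s)}{I(s)^2},
\]
with $K(0)=0$. These functions are positive for $s>0$. A set $E\subset\Omega$ of measure $s$ has perimeter in $\R^N$ at least $I(s)$, by the isoperimetric inequality, and satisfies $\int_Ef\,dx\le M(s)$, by the Hardy--Littlewood inequality.

The function $v$ is radial and decreasing, and $|\nabla v|=M(s)/I(s)$ on the sphere enclosing volume $s$. Together with the boundary condition, this gives $v=v^\sharp$ and
\begin{equation}\label{radial}
v^*(s)=v_m+\int_s^VK(\sigma)\,d\sigma,\qquad v_m=\frac{M(V)}{\beta I(V)}.
\end{equation}
In particular $\phi=V$ on $[0,v_m]$ and $\phi(v^*(s))=s$. For Borel functions $h,\Phi\ge0$ with $\Phi(0)=0$, the substitution $t=v^*(s)$ therefore yields
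\begin{equation}\label{ball}
\int_0^\infty h(t)\,\Phi(\phi(t))\,dt=\int_0^Vh(v^*)\,\Phi K\,ds+\Phi(V)\int_0^{v_m}h(t)\,dt.
\end{equation}

Finally, let $g\ge0$ be a bounded Borel function and $G(t)=\int_0^tg$. By the chain rule \cite[Theorem 2.1.11]{Zi}, $G(u)\in H^1(\Omega)$ and $\nabla G(u)=g(u)\nabla u$ a.e. We use the isoperimetric inequality in the form
\begin{equation}\label{iso}
\int_0^\infty g(t)\,I(\mu(t))\,dt\le\int_\Omega g(u)|\nabla u|\,dx+\int_{\partial\Omega}G(u)\hs.
\end{equation}
To see this, note that the right-hand side is the total variation in $\R^N$ of $G(u)$ extended by zero. By the coarea formula and the isoperimetric inequality it is at least $\int_0^\infty I(|\{G(u)\ge\tau\}|)\,d\tau$; for these three facts see \cite[Sections 5.4--5.6]{EG}. Now substitute $\tau=G(t)$ and use $\{G(u)\ge G(t)\}\supset\{u>t\}$.

\section{Proof of Theorem \ref{th_f} and Theorem \ref{th_1}}\label{sec_proof}

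The equation for $u$ enters only through the following lemma.

\begin{lemma}\label{lem_key}
Let $c\ge0$ and let $w$ be a Borel function with $0\le w(t)\le ct$ for $t\ge0$. Then
\begin{equation}\label{key}
\int_0^{u_M}\frac{w(t)}{K(\mu(t))}\,dt\le\int_\Omega w(u)\,dx+\frac{c\,M(V)}{2\beta^2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<T<u_M$. Let $\lambda=I(\mu)/M(\mu)$ on $[0,T)$ and $\lambda=0$ on $[T,\infty)$. Since $\mu(T)>0$, the functions $g=w\lambda$ and $\psi=w\lambda^2$ are bounded, and
\[
A:=\int_0^T\frac{w}{K(\mu)}\,dt=\int_0^\infty g\,I(\mu)\,dt=\int_0^\infty\psi\,M(\mu)\,dt<\infty.
\]
Let $\Psi(t)=\int_0^t\psi$. Taking $\zeta=\Psi(u)$ in \eqref{weak}, we find
\[
\int_\Omega\psi(u)|\nabla u|^2\,dx+\beta\int_{\partial\Omega}u\,\Psi(u)\hs=\int_0^\infty\psi(t)\Big(\int_{\{u>t\}}f\,dx\Big)dt\le A.
\]
Subtracting this from twice \eqref{iso} gives
\begin{equation}\label{two}
\begin{split}
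A\le{}&\int_\Omega\big(2g(u)|\nabla u|-\psi(u)|\nabla u|^2\big)\,dx\\
&+\int_{\partial\Omega}\Big(\int_0^{u(x)}\big(2g(t)-\beta u(x)\psi(t)\big)\,dt\Big)\hs(x).
\end{split}
\end{equation}
For every real $\xi$ we have
\[
2g(t)\xi-\psi(t)\xi^2=w(t)\big(1-(1-\lambda(t)\xi)^2\big)\le w(t).
\]
With $\xi=|\nabla u|$, this bounds the first integrand in \eqref{two} by $w(u)$. With $\xi=\beta u(x)>0$, it bounds the inner integral in the boundary term by
\[
\frac1{\beta u(x)}\int_0^{u(x)}w(t)\,dt\le\frac{c\,u(x)}{2\beta},
\]
and this last bound is trivial where $u(x)=0$. By \eqref{flux} the boundary term is at most $cM(V)/(2\beta^2)$. It remains to let $T\uparrow u_M$.
\end{proof}

Call $\Phi:[0,V]\to[0,\infty)$ \emph{admissible} if $\Phi(0)=0$ and both $\Phi$ and $\Phi K$ are nondecreasing.

\begin{lemma}\label{lem_comp}
If $\Phi$ is admissible, then
\begin{equation}\label{first}
\int_0^\infty\Phi(\mu(t))\,dt\le\int_0^\infty\Phi(\phi(t))\,dt.
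\end{equation}
If $F(s)=\int_0^s\Phi K\,d\sigma$ is admissible as well, then
\begin{equation}\label{second}
\int_0^\infty t\,\Phi(\mu(t))\,dt\le\int_0^\infty t\,\Phi(\phi(t))\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be continuous with $0\le h(t)\le t$. We apply Lemma \ref{lem_key} with $w=h\,\Phi(\mu)K(\mu)$ and $c=\Phi(V)K(V)$. We have $\int_\Omega w(u)\,dx=\int_0^Vw(u^*)\,ds$ and $\mu(u^*(s))\le s$, while $K(V)M(V)/\beta^2=v_m^2$ by \eqref{radial}. Hence
\begin{equation}\label{master}
\int_0^\infty h(t)\,\Phi(\mu(t))\,dt\le\int_0^Vh(u^*)\,\Phi K\,ds+\frac{v_m^2}2\,\Phi(V).
\end{equation}

Choose $h(t)=\min\{t,v_m\}$. Since $h\le v_m$ and $\Phi(\mu)\le\Phi(V)$,
\begin{align*}
v_m\int_0^\infty\Phi(\mu)\,dt&=\int_0^\infty h\,\Phi(\mu)\,dt+\int_0^{v_m}(v_m-t)\,\Phi(\mu)\,dt\\
&\le v_m\int_0^V\Phi K\,ds+v_m^2\,\Phi(V)=v_m\int_0^\infty\Phi(\phi)\,dt,
\end{align*}
where the last equality is \eqref{ball} for a constant weight. This proves \eqref{first}.

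Now choose $h(t)=t$. Subtracting \eqref{ball} from \eqref{master} and using \eqref{fubini}, we get
\[
\int_0^\infty t\,\big(\Phi(\mu)-\Phi(\phi)\big)\,dt\le\int_0^V(u^*-v^*)\,\Phi K\,ds=\int_0^\infty\big(F(\mu)-F(\phi)\big)\,dt.
\]
All terms are finite because $\Phi K$ is bounded and $u,v$ are integrable. The last integral is nonpositive by \eqref{first} applied to $F$.
\end{proof}

For $\Phi(s)=s^{1/p}$, \eqref{first} and \eqref{second} are exactly the inequalities in \eqref{L1} and \eqref{L2}, so only admissibility has to be checked. We write $\gamma=N^2\omega_N^{2/N}$.

\begin{proof}[Proof of Theorem \ref{th_f}]
Let $\Phi(s)=s^{1/p}$ and $\delta=\frac1p-\frac{2N-2}N$. Then $\Phi(s)K(s)=\gamma^{-1}s^\delta M(s)$. Since $M$ is nondecreasing, $\Phi$ is admissible when $p\le\frac N{2N-2}$. This range contains $p\le\frac N{3N-4}$, and for such $p$ the function
\[
F(s)K(s)=\gamma^{-2}\,s^{\frac1p-\frac{3N-4}N}\,M(s)\int_0^1\sigma^\delta M(\sigma s)\,d\sigma
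\]
is nondecreasing too. Thus $F$ is admissible, and Lemma \ref{lem_comp} gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_1}]
Now $K(s)=\gamma^{-1}s^{-(N-2)/N}$ for $s>0$. If $N\ge3$, every power $s^r$ with $r\ge\frac{N-2}N$ is admissible. For $p\le\frac N{N-2}$ this covers both $\Phi(s)=s^{1/p}$ and $F$, which is a multiple of $s^{1/p+2/N}$, so Lemma \ref{lem_comp} applies.

If $N=2$, then $K$ is constant on $(0,V]$, so the characteristic function of $(s,V]$ is admissible for each $0\le s<V$. For this function \eqref{first} reads $u^*(s)\le v^*(s)$.
\end{proof}

\section{Lebesgue norms in the plane (a by-product)}

For $N=2$, Theorem \ref{th_f} contains the comparison in $L^1$ and in $L^2$. The question of other exponents is raised in \cite[Section 5]{ANT}, where large ones are ruled out. A weight $h$ lying between the two used above gives the following.

\begin{corollary}\label{cor}
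If $N=2$, then $\|u\|_{L^q(\Omega)}\le\|v\|_{L^q(\Omega^\sharp)}$ for every $0<q\le2$.
\end{corollary}

\begin{proof}
Let $0<r\le1$, and let $W\ge0$ be bounded and nondecreasing on $(0,V)$. The function $(v^*)^{r-1}W$ has the same properties, so its primitive vanishing at $0$ is convex. This primitive is admissible, because its quotient by $s$ is nondecreasing and $K(s)=M(s)/(4\pi s)$. By the concavity of $t^r$, \eqref{fubini} and \eqref{first},
\begin{equation}\label{concave}
\int_0^V\big((u^*)^r-(v^*)^r\big)W\,ds\le r\int_0^V(u^*-v^*)(v^*)^{r-1}W\,ds\le0.
\end{equation}
The choice $W=1$, $r=q$ settles the case $q\le1$.

For $q=1+r$, take $\Phi(s)=s$ and $h(t)=\min\{t,v_m^{1-r}t^r\}$. Then $h(u^*)\le v_m^{1-r}(u^*)^r$ and $h(v^*)=v_m^{1-r}(v^*)^r$. Subtracting \eqref{ball} from \eqref{master} and using \eqref{concave} with $W=\Phi K=M/(4\pi)$, we obtain $\int_0^\infty h\,(\mu-\phi)\,dt\le0$. The function $v_m^{1-r}t^r-h(t)$ is nonnegative and supported in $[0,v_m]$, where $\mu\le V=\phi$. Therefore $\int_0^\infty t^r(\mu-\phi)\,dt\le0$, as claimed.
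\end{proof}

\section{Conclusions and open problems}

The threshold $q=2$ in Corollary \ref{cor} cannot be raised. This is shown by a variant of the two-ball examples in \cite[Section 5]{ANT}.

\begin{example}\label{ex}
Let $\Omega\subset\R^N$ be the union of two unit balls with disjoint closures, and let $f$ be the characteristic function of one of them. On that ball $u\ge1/(N\beta)$. By \eqref{radial}, $v_m=2^{1/N-1}/(N\beta)$, while $v-v_m$ is bounded and independent of $\beta$. Hence, for $0<p,q<\infty$,
\[
\liminf_{\beta\to0}\frac{\|u\|_{L^{p,q}(\Omega)}}{\|v\|_{L^{p,q}(\Omega^\sharp)}}\ge2^{\,1-\frac1N-\frac1p}.
\]
So the comparison in $L^{p,q}$ fails for small $\beta$ whenever $p>\frac N{N-1}$. In the plane it fails in every $L^q$ with $q>2$.
\end{example}

In particular the range in \eqref{L2} is optimal for $N=2$. In higher dimensions there is a gap between Theorem \ref{th_f} and Example \ref{ex}, which we have not been able to close.

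\medskip
\noindent{\bf Open Problem.} For $N\ge3$, does the inequality in \eqref{L2} remain true when $\frac N{3N-4}<p\le\frac N{2N-2}$?

\end{document}
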